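\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\um}{\underline{m}}
\newcommand{\uc}{\underline{c}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title[Kloosterman sums on ${\rm GL}(n)$]{A short proof of the Blomer--Man formula for Kloosterman sums on ${\rm GL}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer and Man expressed the Kloosterman sums for the long Weyl element of ${\rm GL}(n)$ as explicit exponential sums. We derive their formula by induction on the rank from one identity between block matrices. The proof needs neither the results of D\k{a}browski and Reeder nor formulae for the full Bruhat decomposition. The same identity gives the Blomer--Man formula for a second Weyl element, and we deduce the power-saving bounds in both cases.
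\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical and generalized Kloosterman sums}
The classical Kloosterman sum and Weil's estimate for it \cite[Corollary 11.12]{IK} are
\begin{equation}\label{weil}
S(a,b,c)=\sum_{d\in(\Z/c\Z)^\times}e\Big(\frac{ad+b\bar d}{c}\Big),\qquad
|S(a,b,c)|\le \tau(c)\,c^{1/2}(a,b,c)^{1/2}.
\end{equation}
Its analogues in higher rank are defined as sums over double cosets, and the first problem is to write them in coordinates.

Let $G=\GL(n+1)$, with rows and columns numbered $0,\ldots,n$, and let $U$ be the group of upper triangular unipotent matrices. For a signed permutation matrix $w$ put $U_w=U\cap w^{-1}U^\top w$. Fix a prime $p$ and view $e$ as a character of $\Q_p/\Z_p$. To a modulus $C=(p^{r_1},\ldots,p^{r_n})$ with $r\in\N_0^n$ we attach
$$C^*=\diag(p^{-r_1},p^{r_1-r_2},\ldots,p^{r_{n-1}-r_n},p^{r_n}),\qquad |r|=r_1+\dots+r_n,$$
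and the Kloosterman set
$$X(C^*w)=U(\Z_p)\backslash\big(U(\Q_p)C^*wU(\Q_p)\cap G(\Z_p)\big)/U_w(\Z_p).$$
A matrix in $U(\Q_p)C^*wU(\Q_p)$ factors uniquely as $LC^*wR$ with $L\in U(\Q_p)$ and $R\in U_w(\Q_p)$. For $\psi,\psi'\in\Z^n$ the Kloosterman sum is
\begin{equation}\label{def}
\Kl_p(\psi,\psi',C^*w)=\sum_{LC^*wR\in X(C^*w)}e\Big(\sum_{j=1}^n\big(\psi_jL_{j-1,j}+\psi_j'R_{j-1,j}\big)\Big).
\end{equation}

For $\GL(3)$, explicit forms of \eqref{def} were given by Bump, Friedberg and Goldfeld \cite{BFG} and by K{\i}ral and Nakasuji \cite{KN}. D\k{a}browski and Reeder \cite{DR} stratified and counted the Kloosterman sets in general. Building on their work, Blomer and Man \cite{BM} obtained explicit formulae and power-saving bounds in every rank for two Weyl elements, and Linn \cite{Li} treated all admissible Weyl elements. For the long element, Miao \cite{Mi} found a power saving independently, and Cai, Chai, Liu and Yang \cite{CCLY} have established one for all split reductive groups. The purpose of this note is to give short, self-contained proofs of the two formulae in \cite{BM} and of the bounds derived from them.

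\subsection{The long Weyl element}
Let $w_l$ be the antidiagonal matrix with entries $1,-1,1,\ldots$, read from the bottom left corner. Let $\mathcal M_{w_l}(r)$ be the set of arrays $\um=(m_{ij})_{1\le i\le j\le n}$ of non-negative integers with
\begin{equation}\label{rm}
\sum_{i\le \nu\le j}m_{ij}=r_\nu\qquad(1\le \nu\le n).
\end{equation}
We write
$$q_{ij}=p^{m_{ij}},\qquad Q_{ij}=q_{ij}q_{i,j+1}\cdots q_{in},\qquad Q_{i,n+1}=1.$$
Let $\mathcal D(\um)$ be the set of arrays $\uc=(c_{ij})$ with $c_{ij}\in\Z_p$ and $(c_{ij},q_{ij})=1$. For $i\le j$ put $\bar c_{ij}=c_{ij}^{-1}\in\Z_p^\times$ if $m_{ij}>0$, and $\bar c_{ij}=0$ if $m_{ij}=0$. For $i>j$ put $c_{ij}=\bar c_{ij}=1$. Define
$$
A_j=\sum_{i=1}^j c_{i,j-1}\bar c_{ij}\,\frac{q_{1,j-1}\cdots q_{i-1,j-1}}{q_{1j}\cdots q_{ij}},\qquad
A_i'=\sum_{j=i}^n c_{ij}\bar c_{i+1,j}\,\frac{Q_{i+1,j+1}}{Q_{ij}},
$$
and
\begin{equation}\label{partial}
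\Kl_p(\um,\psi,\psi',w_l)=\sum_{\substack{c_{ij}\ (\mathrm{mod}\ Q_{ij})\\ (c_{ij},q_{ij})=1}}
e\Big(\sum_{j=1}^n\big(\psi_jA_j+\psi'_{n+1-j}A'_j\big)\Big).
\end{equation}
Here each $c_{ij}$ runs, independently of the others, through a set of representatives in $\Z_p$. After reversing the indices in the $\psi'$-terms, this is exactly the partial Kloosterman sum of \cite{BM}.

\begin{theorem}[{\cite[Theorem 1]{BM}}]\label{thm1}
The sum \eqref{partial} does not depend on the sets of representatives, and
$$\Kl_p(\psi,\psi',C^*w_l)=\sum_{\um\in\mathcal M_{w_l}(r)}\Kl_p(\um,\psi,\psi',w_l).$$
\end{theorem}

\begin{cor}\label{cor1}
If $\psi_1\cdots\psi_n\ne0$, then
$$
\Kl_p(\psi,\psi',C^*w_l)\ll_{n,\delta}p^{(1-\delta)|r|}\cdot
\begin{cases}
\max_j|\psi_j|_p^{-1/2}&\text{for }\ 0<\delta<\frac{3}{n(n+1)(n+2)},\\[2pt]
\prod_j|\psi_j|_p^{-1/2}&\text{for }\ 0<\delta<\frac{2}{(n+1)^2}.
\end{cases}
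$$
\end{cor}

The first bound is \cite[Corollary 1]{BM} with an explicit exponent. For fixed $\psi$ the second improves on the savings $1/(8n^2)$ of \cite{BM} and $1/(2n(n+1))$ of \cite{Li}.

\subsection{The element $w_*$}
For $n\ge2$ let
$$w_*=\left(\begin{smallmatrix}&&(-1)^n\\&-I_{n-1}&\\1&&\end{smallmatrix}\right).$$
We keep the notation above, but restrict all arrays to the pairs $(i,j)$ with $i=1$ or $j=n$. Then \eqref{rm} defines a set $\mathcal M_{w_*}(r)$. Put
$$A_1^*=\frac{\bar c_{11}}{q_{11}},\qquad
A_j^*=\frac{c_{1,j-1}\bar c_{1j}}{q_{1j}}+\frac{q_{1,j-1}}{q_{1j}}\cdot\frac{c_{j+1,n}\bar c_{jn}}{q_{jn}}\quad(2\le j\le n),$$
and let $\Kl_p(\um,\psi,\psi',w_*)$ denote
\begin{equation}\label{partial2}
\sum_{\uc}e\bigg(\sum_{j=1}^n\psi_jA_j^*+\psi_1'\frac{c_{2n}}{q_{2n}}
+\psi_n'\Big(\frac{c_{1n}\bar c_{nn}}{q_{1n}}+\frac{c_{1,n-1}q_{nn}}{q_{1,n-1}q_{1n}}\Big)\bigg).
\end{equation}
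In this sum $c_{1j}$ runs modulo $Q_{1j}$, and $c_{in}$ runs modulo $q_{2n}\cdots q_{in}$ for $i\ge2$, subject to $(c_{ij},q_{ij})=1$.

\begin{theorem}[{\cite[Theorem 2]{BM}}]\label{thm2}
The sum \eqref{partial2} does not depend on the sets of representatives, and
$$\Kl_p(\psi,\psi',C^*w_*)=\sum_{\um\in\mathcal M_{w_*}(r)}\Kl_p(\um,\psi,\psi',w_*).$$
\end{theorem}

\begin{cor}\label{cor2}
If $\psi_1\cdots\psi_n\ne0$, then
$$
\Kl_p(\psi,\psi',C^*w_*)\ll_{n,\delta}p^{(1-\delta)|r|}\cdot
\begin{cases}
\max_j|\psi_j|_p^{-1/2}&\text{for }\ 0<\delta<\frac{1}{2n^2},\\[2pt]
\prod_j|\psi_j|_p^{-1/4}&\text{for }\ 0<\delta<\frac{1}{4n}.
\end{cases}
$$
\end{cor}

This contains \cite[Corollary 2]{BM}. In both corollaries the range of $\delta$ in the first bound is optimal, apart from the endpoint; see the remark at the end of Section \ref{bounds}.

\subsection{The method}
The proof of Theorem \ref{thm1} in \cite{BM} has three parts. It starts from the parametrization and the count in \cite[Propositions 3.3 and 3.4]{DR}. It then determines every entry in the Bruhat decomposition of a product of $n(n+1)/2$ embedded $2\times2$ matrices. Finally it shows by a separate induction that the proposed representatives are inequivalent. Linn \cite{Li}, working in other coordinates, inducts on the number of blocks of $w$ and keeps track of fewer entries. His proof also rests on \cite{DR}, together with a complete Bruhat decomposition for elements with two blocks.

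We use none of these ingredients. A point of the Kloosterman set is determined by the coset of $R$, and we list these cosets one column at a time. Once the smaller block $R'$ has been triangularized by an integral matrix $k'$, we write the new column as $R'k'x$ with $x\in\Q_p^n/\Z_p^n$. This choice separates the old variables from the new ones, as \eqref{key} shows. What remains is a problem about the single vector $x$, whose successive denominators and numerators are the $Q_{1j}$ and the $c_{1j}$. Sections \ref{prelim} and \ref{proof1} contain the entire proof of Theorem \ref{thm1}.

The decomposition according to $\um$ originates in \cite{DR}. Computing an Iwasawa decomposition in stages is familiar from the Gindikin--Karpelevich formula. Related inductions and coordinates were used for Whittaker functions by Brubaker, Bump and Friedberg \cite{BBF} and by McNamara \cite{Mc}. For the corollaries we combine \eqref{weil} with the torus averaging of Stevens \cite{St}, which also underlies \cite{Mi,CCLY}.

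\section{Triangular forms}\label{prelim}

For an invertible upper triangular matrix $B$ put $\lambda_j(B)=-B_{j-1,j}/B_{j-1,j-1}$. Two such matrices satisfy
\begin{equation}\label{product}
\lambda_j(BH)=\lambda_j(H)+\frac{H_{jj}}{H_{j-1,j-1}}\,\lambda_j(B).
\end{equation}

A \emph{triangular form} of $R\in U_w(\Q_p)$ is an upper triangular matrix $B=wRk$, with $k\in G(\Z_p)$, whose diagonal entries lie in $p^{\Z}$. If $B_1,B_2$ are triangular forms of elements of the same coset $RU_w(\Z_p)$, then $B_1^{-1}B_2$ lies in $G(\Z_p)$ and hence in $U(\Z_p)$. So the diagonal of $B$, and the $\lambda_j(B)$ modulo $\Z_p$, depend only on the coset.

For $L\in U(\Q_p)$ we have $LC^*wR\in G(\Z_p)$ if and only if $B=(LC^*)^{-1}$ is a triangular form of $R$. In that case $L_{j-1,j}=\lambda_j(B)$, and $R$ determines $U(\Z_p)L$. Therefore
\begin{equation}\label{cosets}
\Kl_p(\psi,\psi',C^*w)=\sum_{R}e\Big(\sum_{j=1}^n\big(\psi_j\lambda_j(B)+\psi'_jR_{j-1,j}\big)\Big),
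\end{equation}
where $R$ runs over those cosets in $U_w(\Q_p)/U_w(\Z_p)$ that have a triangular form $B$ with diagonal $(C^*)^{-1}$.

We first treat a single column. Let $q_1,\ldots,q_n\in p^{\N_0}$, and let $c_j\in\Z_p$ with $(c_j,q_j)=1$. As before, put $Q_j=q_j\cdots q_n$ and $Q_{n+1}=c_0=\bar c_0=1$, and let $\bar c_j$ be $c_j^{-1}$ or $0$ according as $q_j>1$ or $q_j=1$. Define a column $x$ and a row $z$ by
$$x_j=(-1)^{n-j}\frac{c_j}{Q_j}\quad(1\le j\le n),\qquad z_j=(-1)^{n-j}\bar c_j\,Q_{j+1}\quad(0\le j\le n).$$

\begin{lemma}\label{column}
{\rm (a)} If $(q_j)$ runs through $(p^{\N_0})^n$ and each $c_j$ through representatives modulo $Q_j$ with $(c_j,q_j)=1$, then $x$ runs through representatives of $\Q_p^n/\Z_p^n$.

{\rm (b)} Let $M=\left(\begin{smallmatrix}0&(-1)^n\\I_n&x\end{smallmatrix}\right)$. There is $\kappa\in G(\Z_p)$ with last row $z$ such that $H=M\kappa$ is upper triangular with diagonal $(Q_1,q_1^{-1},\ldots,q_n^{-1})$ and $\lambda_j(H)=c_{j-1}\bar c_j/q_j$.
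\end{lemma}

\begin{proof}
(a) Any $x\in\Q_p^n$ arises exactly once: for $j=n,\ldots,1$ in turn, $c_j/q_j$ must be $(-1)^{n-j}Q_{j+1}x_j$ in lowest terms. Changing $x$ modulo $\Z_p^n$ amounts to keeping the $q_j$ and changing each $c_j$ modulo $Q_j$.

(b) Let $H$ have top row $(-1)^nz$, and for $i\ge1$ put
$$H_{ij}=0\quad(j<i),\qquad H_{ii}=1/q_i,\qquad H_{ij}=x_iz_j\quad(j>i).$$
This matrix has the stated diagonal. Moreover $\lambda_1(H)=-z_1/z_0=\bar c_1/q_1$, and $\lambda_j(H)=-q_{j-1}x_{j-1}z_j=c_{j-1}\bar c_j/q_j$ for $j\ge2$. The rows of $\kappa=M^{-1}H$ are $(H_{ij}-x_iz_j)_j$ for $i=1,\ldots,n$, followed by $z$. They are integral, because $Q_i\mid Q_{j+1}$ for $j<i$ and $x_iz_i=c_i\bar c_i/q_i\equiv1/q_i$ modulo $\Z_p$. Since $\det M=\det H=1$, we have $\kappa\in G(\Z_p)$.
\end{proof}

Now we pass from $\GL(n)$ to $\GL(n+1)$. Let $w=\left(\begin{smallmatrix}0&(-1)^n\\w'&0\end{smallmatrix}\right)$ with a signed permutation matrix $w'$ of size $n$. Then $U_w$ consists of the matrices in $U$ whose upper left $n\times n$ block lies in $U_{w'}$. Suppose that $R'\in U_{w'}(\Q_p)$ has the triangular form $B'=w'R'k'$, and number the rows and columns of $B'$ by $1,\ldots,n$. With $x,\kappa,H$ as above, put
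\begin{equation}\label{step}
R=\begin{pmatrix}R'&R'k'x\\0&1\end{pmatrix},\qquad
k=\begin{pmatrix}k'&0\\0&1\end{pmatrix}\kappa,\qquad
B=\begin{pmatrix}1&0\\0&B'\end{pmatrix}H.
\end{equation}

\begin{lemma}\label{induction}
{\rm (a)} If $R'$ runs through representatives of $U_{w'}(\Q_p)/U_{w'}(\Z_p)$, each with a fixed $k'$, and $x$ through representatives of $\Q_p^n/\Z_p^n$, then $R$ runs through representatives of $U_w(\Q_p)/U_w(\Z_p)$.

{\rm (b)} We have $B=wRk$, and
\begin{align}
B_{00}&=Q_1,& B_{jj}&=B'_{jj}/q_j&&(1\le j\le n),\label{diagonal}\\
\lambda_1(B)&=\frac{\bar c_1}{q_1},&\lambda_j(B)&=\frac{c_{j-1}\bar c_j}{q_j}+\frac{q_{j-1}}{q_j}\lambda_j(B')&&(2\le j\le n).\label{recursion}
\end{align}
The last row of $k$ is $z$. The superdiagonal of $R$ is that of $R'$ followed by $z'x$, where $z'$ is the last row of $k'$.
\end{lemma}

\begin{proof}
(a) Each coset in $U_w(\Q_p)/U_w(\Z_p)$ contains a matrix $\left(\begin{smallmatrix}R'&R'y\\0&1\end{smallmatrix}\right)$ for exactly one representative $R'$, and the possible $y$ form one class modulo $\Z_p^n$. The substitution $y=k'x$ permutes these classes.

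(b) We compute
\begin{equation}\label{key}
wR\begin{pmatrix}k'&0\\0&1\end{pmatrix}
=\begin{pmatrix}0&(-1)^n\\B'&B'x\end{pmatrix}
=\begin{pmatrix}1&0\\0&B'\end{pmatrix}M,
\end{equation}
and multiply by $\kappa$ to get $wRk=B$. Formulae \eqref{diagonal} and \eqref{recursion} follow from Lemma \ref{column}(b) and \eqref{product}. The last two claims can be read off from \eqref{step}, since $R'$ has last row $(0,\ldots,0,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

By induction on $n$ we attach to every array $\um$ of non-negative integers and every $\uc\in\mathcal D(\um)$ a matrix $R=R(\um,\uc)\in U(\Q_p)$ and a triangular form $B=w_lRk$ with the following properties.
\begin{enumerate}
\item[(i)] $B_{00}\cdots B_{\nu-1,\nu-1}=\prod_{i\le\nu\le j}q_{ij}$ for $1\le\nu\le n+1$.
\item[(ii)] $\lambda_j(B)=A_j$ for $1\le j\le n$.
\item[(iii)] The last row of $k$ is $\big((-1)^{n-j}\bar c_{1j}Q_{1,j+1}\big)_{0\le j\le n}$.
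\item[(iv)] The superdiagonal of $R$ is $(A_n',\ldots,A_1')$.
\item[(v)] The coset $RU(\Z_p)$ determines $\um$.
\item[(vi)] Fix, for each $(i,j)$, any sets of representatives modulo the powers of $p$. If $\um$ runs through all arrays and $\uc$ through the range in \eqref{partial}, then $R$ runs through representatives of $U(\Q_p)/U(\Z_p)$.
\end{enumerate}

For $n=0$ take $R=k=B=1$. For $n\ge1$ we have $w_l=\left(\begin{smallmatrix}0&(-1)^n\\w'&0\end{smallmatrix}\right)$, where $w'$ is the long element of $\GL(n)$. Let $R',k',B'$ be attached to the subarrays with $2\le i\le j\le n$, so that all indices in (i)--(vi) are shifted by one. Define $R,k,B$ by \eqref{step} with $(q_j,c_j)=(q_{1j},c_{1j})$.

By \eqref{diagonal}, the product in (i) is $Q_{1\nu}B'_{11}\cdots B'_{\nu-1,\nu-1}=Q_{1\nu}\prod_{2\le i\le\nu\le j}q_{ij}$, as required. In \eqref{recursion} the first summand is the term $i=1$ of $A_j$, and by induction the second is the sum of the other terms. This gives (ii). Property (iii) is part of Lemma \ref{induction}(b). Applied to $k'$, it shows that the new superdiagonal entry of $R$ is
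$$z'x=\sum_{j=1}^n\bar c_{2j}Q_{2,j+1}\,\frac{c_{1j}}{Q_{1j}}=A_1',$$
which gives (iv). The coset of $R$ determines that of $R'$, and hence the $m_{ij}$ with $i\ge2$ as well as $q_{1j}=B'_{jj}/B_{jj}$. This gives (v). Finally, (vi) follows from Lemmas \ref{column}(a) and \ref{induction}(a).

By (i), the diagonal of $B$ is $(C^*)^{-1}$ exactly when $\um\in\mathcal M_{w_l}(r)$. Inserting (ii), (iv) and (vi) into \eqref{cosets} yields the formula in Theorem \ref{thm1}. By (v) and (vi), the partial sum \eqref{partial} is the contribution to \eqref{cosets} of the cosets that meet $\{R(\um,\uc):\uc\in\mathcal D(\um)\}$. It is therefore independent of the representatives. \qed

\section{Proof of Theorem \ref{thm2}}

We apply Lemma \ref{induction} with $w'=\left(\begin{smallmatrix}0&-I_{n-1}\\1&0\end{smallmatrix}\right)$, so that $w=w_*$. The data for $w'$ come from Lemma \ref{column} by duality. For $g\in\GL(n)$, let $g^\iota$ be obtained by reflecting $g^{-1}$ in the antidiagonal and multiplying the $(a,b)$ entry by $(-1)^{a+b}$. Then $\iota$ is an automorphism which preserves $\GL_n(\Z_p)$ and the upper and lower triangular groups. On upper triangular matrices it inverts and reverses the diagonal, and it reverses the sequence of the $\lambda_j$. It sends $\sigma=\left(\begin{smallmatrix}0&(-1)^{n-1}\\I_{n-1}&0\end{smallmatrix}\right)$ to $w'$, and hence $U_\sigma$ onto $U_{w'}$.

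Let $\tilde x,\tilde M,\tilde\kappa,\tilde H$ be given by Lemma \ref{column}, with $n-1$ in place of $n$ and with the parameters $(q_{nn},c_{nn}),\ldots,(q_{2n},c_{2n})$ in this order. Thus $c_{in}$ has modulus $q_{2n}\cdots q_{in}$. Put
$$R'=\begin{pmatrix}I_{n-1}&\tilde x\\0&1\end{pmatrix}^{\iota},\qquad k'=\tilde\kappa^\iota,\qquad B'=\tilde H^\iota.$$
Applying $\iota$ to $\tilde H=\tilde M\tilde\kappa$ gives $B'=w'R'k'$. By Lemma \ref{column}(a), $R'$ runs through representatives of $U_{w'}(\Q_p)/U_{w'}(\Z_p)$. Its superdiagonal is $(c_{2n}/q_{2n},0,\ldots,0)$. The matrix $B'$, numbered by $1,\ldots,n$, has diagonal $(q_{2n},\ldots,q_{nn},(q_{2n}\cdots q_{nn})^{-1})$, and
$$\lambda_j(B')=c_{j+1,n}\bar c_{jn}/q_{jn}\qquad(2\le j\le n).$$
The leftmost column of $\tilde\kappa^{-1}=\tilde H^{-1}\tilde M$ is the second column from the left of $\tilde H^{-1}$, which is $(\bar c_{nn},q_{nn},0,\ldots,0)^\top$. Hence the last row of $k'$ is $z'=(0,\ldots,0,-q_{nn},\bar c_{nn})$.

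Now use Lemma \ref{induction} with $(q_j,c_j)=(q_{1j},c_{1j})$. By \eqref{diagonal} we have
$$B_{00}\cdots B_{\nu-1,\nu-1}=Q_{1\nu}\,q_{2n}\cdots q_{\nu n}\quad(1\le\nu\le n),\qquad \det B=1,$$
so the condition on the diagonal in \eqref{cosets} means $\um\in\mathcal M_{w_*}(r)$. By \eqref{recursion} we have $\lambda_j(B)=A_j^*$, and $z'x$ is the coefficient of $\psi_n'$ in \eqref{partial2}. This proves the formula. The diagonals of $B$ and $B'$ determine $\um$, so independence of the representatives follows as in Section \ref{proof1}. \qed

\section{Power-saving bounds}\label{bounds}

\subsection{Preparation}
Write $\an{a}=\max(1,|a|_p)$, so that $\an{ta}\ge|t|_p\an{a}$ for $t\in\Z_p$. Let $dt$ and $d^\times t$ be the Haar probability measures on $\Z_p$ and $\Z_p^\times$. Implied constants depend only on $n$ and on the exponents $\delta,\varepsilon,\theta,\theta_j$.

\begin{lemma}\label{integrals}
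For $0\le\theta<1/2$ and $a,b,a_0,\ldots,a_s\in\Q_p$ we have
\begin{align}
\int_{\Z_p^\times}e(at+b/t)\,d^\times t&\ll\max(\an a,\an b)^{-\theta},\label{int1}\\
\int_{\Z_p^s}\an{a_0+a_1t_1+\dots+a_st_s}^{-\theta}\,dt&\le 2\big(\max_i\an{a_i}\big)^{-\theta}.\label{int2}
\end{align}
\end{lemma}

\begin{proof}
With $q=\max(\an a,\an b)$, the first integral is $S(qa,qb,q)/\phi(q)$, and \eqref{weil} applies. In the second, the integrand is constant if $|a_0|_p>|a_i|_p$ for all $i\ge1$. Otherwise choose $i\ge1$ with $|a_i|_p$ maximal, and absorb all other terms by translating $t_i$. Then use $\an{a_it_i}\ge|t_i|_p\an{a_i}$ and $\int_{\Z_p}|t|_p^{-1/2}dt=1+p^{-1/2}$.
\end{proof}

We may translate the representatives for each $c_{ij}$ by any $\Z_p$-multiple of its modulus and integrate over these translations. The product of the moduli is $\prod q_{ij}^{j-i+1}=p^{|r|}$. Thus for $w=w_l$ and $w=w_*$ we obtain
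\begin{equation}\label{integral}
\Kl_p(\um,\psi,\psi',w)=p^{|r|}\int_{\mathcal D(\um)}e(\cdots)\,d\uc,
\end{equation}
with the phase of \eqref{partial} or \eqref{partial2} and additive measure in each variable. For $t\in(\Z_p^\times)^n$, the domain and the measure are invariant under
\begin{equation}\label{torus}
c_{ij}\mapsto c_{ij}/(t_i\cdots t_j).
\end{equation}
Since $\#\mathcal M_w(r)\le(|r|+1)^{n^2}\ll p^{\varepsilon|r|}$ and the ranges of $\delta$ are open, it suffices to prove the corollaries for each partial sum.

\subsection{The long element}
Put
$$s_{ij}=m_{1j}+\dots+m_{ij},\qquad h_{ij}=s_{ij}-s_{i-1,j-1},\qquad h_j=\max_{1\le i\le j}h_{ij}\ge0,$$
where $s_{0j}=0$. Since $r_i=\sum_{j\ge i}s_{ij}$, telescoping gives
\begin{equation}\label{telescope}
|r|=\sum_{i\le j}s_{ij}=\sum_{i\le j}(n+1-j)h_{ij}\le\sum_{j=1}^nj(n+1-j)h_j.
\end{equation}
(The identity used here appears in \cite[Section 5.3]{BM}.)

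The substitution \eqref{torus} multiplies $A_j$ by $t_j$ and $A'_j$ by $t_j^{-1}$. Averaging \eqref{integral} over $t$ and applying \eqref{int1} to each $t_j$, we get
$$\Kl_p(\um,\psi,\psi',w_l)\ll p^{|r|}\prod_j|\psi_j|_p^{-\theta_j}\int_{\mathcal D(\um)}\prod_j\an{A_j}^{-\theta_j}\,d\uc$$
for any $0\le\theta_j<1/2$.

Now $A_j$ involves only columns $j-1$ and $j$ of $\uc$. It is an affine function of column $j-1$, with coefficients $\bar c_{ij}p^{-h_{ij}}$ for $1\le i\le j$, the last being the constant term. The maximum of $\an{\cdot}$ over these coefficients is $p^{h_j}$. Indeed, $h_{1j}=m_{1j}$ and $h_{ij}-h_{i-1,j}\le m_{ij}$, so if $h_j>0$, the least $i$ with $h_{ij}=h_j$ has $m_{ij}>0$, and $\bar c_{ij}$ is a unit.

In particular $\an{A_1}=p^{h_1}$ is constant. Column $1$ then occurs only in $A_2$, and by \eqref{int2} integration over it contributes at most $2p^{-\theta_2h_2}$. After this, column $2$ occurs only in $A_3$, and so on. Hence
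$$\Kl_p(\um,\psi,\psi',w_l)\ll p^{|r|}\prod_j\big(|\psi_j|_p\,p^{h_j}\big)^{-\theta_j}.$$
Choose $\theta_j=\delta j(n+1-j)$, so that $\sum_j\theta_jh_j\ge\delta|r|$ by \eqref{telescope}. If $\delta<2/(n+1)^2$, then every $\theta_j<1/2$. If $\delta<3/(n(n+1)(n+2))$, then even $\sum_j\theta_j<1/2$. This proves Corollary \ref{cor1}.

\subsection{The element $w_*$}
Let $0\le\theta<1/4$. Averaging the integrand of \eqref{integral} over \eqref{torus} now produces
$$I=\int_{(\Z_p^\times)^n}e\Big(\sum_ja_jt_j+\frac{b}{t_2\cdots t_n}+\frac{b'}{t_1\cdots t_{n-1}}\Big)\,d^\times t$$
with $a_j=\psi_jA_j^*$ and certain $b,b'\in\Q_p$. We claim that $I\ll\prod_j\an{a_j}^{-\theta}$.

Group the indices $2,\ldots,n-1$ into pairs $(2,3),(4,5),\ldots$, leaving out $n-1$ if $n$ is odd. For each pair, replace $(t_j,t_{j+1})$ by $(ut_j,t_{j+1}/u)$ and average over $u\in\Z_p^\times$. The terms with $b,b'$ are unchanged. By \eqref{int1} with exponent $2\theta$, the pair contributes a factor $\ll(\an{a_j}\an{a_{j+1}})^{-\theta}$ that does not involve the unpaired variables. The integral over the unpaired variables is $\ll(\an{a_1}\an{a_n})^{-2\theta}$, by \eqref{int1} for $t_1$ and $t_n$. For odd $n$ it is also $\ll\an{a_{n-1}}^{-2\theta}$, by \eqref{int1} for $t_{n-1}$, and we take the geometric mean of the two bounds. This proves the claim.

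Put $h_1=m_{11}$ and $h_j=m_{1j}+\max(0,m_{jn}-m_{1,j-1})$ for $j\ge2$. For every $\nu$ we have
$$r_\nu=\sum_{j=1}^nm_{1j}+\sum_{j=2}^\nu(m_{jn}-m_{1,j-1})\le\sum_{j=1}^nh_j,$$
so $\sum_jh_j\ge|r|/n$. Again $\an{A_1^*}=p^{h_1}$. For $j\ge2$, the function $A_j^*$ is affine in $c_{1,j-1}$, and one of its two coefficients has $\an{\cdot}\ge|c_{j+1,n}|_p\,p^{h_j}$. We integrate over $c_{11},\ldots,c_{1,n-1}$ in turn using \eqref{int2}. The remaining factors $|c_{j+1,n}|_p^{-\theta}$ have bounded integrals, and we arrive at
$$\Kl_p(\um,\psi,\psi',w_*)\ll p^{|r|}\prod_j\big(|\psi_j|_p\,p^{h_j}\big)^{-\theta}\le p^{(1-\theta/n)|r|}\prod_j|\psi_j|_p^{-\theta}.$$
The choice $\theta=n\delta$ gives both bounds of Corollary \ref{cor2}.

\medskip

\textbf{Remark:} To see that the first range of $\delta$ in each corollary is optimal, let $r$ correspond to the array with all $m_{ij}=a$. Then $|r|=an(n+1)(n+2)/6$ for $w_l$, and $|r|=an^2$ for $w_*$. Take $\psi'=0$ and average over $\psi\in p^a\{1,\ldots,p^N\}^n$ with $N$ large. By orthogonality, the mean of \eqref{def} counts the points of $X(C^*w)$ with $p^aL_{j-1,j}\in\Z_p$ for all $j$. These include the $\gg p^{|r|}$ points belonging to our array. The mean of $\max_j|\psi_j|_p^{-1/2}$ is $\ll p^{a/2}$. Letting $a\to\infty$, we see that the first bound requires $\delta\le a/(2|r|)$, which is the stated endpoint in both cases.

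\end{document}
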